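\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\T}{\mathcal{T}_E^{rad}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Spherical maximal operators on radial functions]{A short proof of the radial $L^p$-improving bounds for spherical maximal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M_E$ be the spherical maximal operator with radii in $E\subset[1,2]$. We give a short proof of Zhao's $L^p\to L^q$ theorems for $M_E$ on radial functions, in all dimensions and with their endpoint cases. For $d\geq3$ the problem reduces to one weighted Hardy inequality. For $d=2$ a single pointwise bound reduces it to a trace inequality for a Riesz potential on the line. Both inequalities are proved here in a few lines. The argument gives a necessary and sufficient condition for boundedness, valid for every $E$ and all exponents except $d=p=2$.
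\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq 2$, let $\sigma$ be the rotation invariant probability measure on $\mathbb S^{d-1}$, and let $E\subset[1,2]$ be nonempty. Put
\[
A_tf(x)=\int_{\mathbb S^{d-1}}f(x-ty)\,d\sigma(y),\qquad M_Ef(x)=\sup_{t\in E}|A_tf(x)|.
\]
Our subject is the \emph{radial type set} $\T$, which consists of the points $(1/p,1/q)\in[0,1]^2$ for which $M_E$ is bounded from $L^p_{rad}(\R^d)$ to $L^q(\R^d)$.

For general functions, the $L^p$ theory is due to Stein \cite{St} and Bourgain \cite{Bo}, and for restricted sets of radii to Seeger--Wainger--Wright \cite{SWW95}. The $L^p\to L^q$ bounds for $E=[1,2]$ were found by Schlag \cite{Sc}, Schlag--Sogge \cite{SS} and Lee \cite{Lee}; see Lee--Zhao \cite{LZ} for the last endpoint. Fractal sets $E$ are treated in \cite{AHRS,RS}.

On radial functions, the case $p=q$ was studied by Leckband \cite{Le} and Seeger--Wainger--Wright \cite{SWW97}. Zhao \cite{Z} and, independently, Beltran--Roos--Seeger \cite{BRS} determined $\T$ for $d\geq3$. In the plane, Zhao found the closure of $\T$ for quasi-Assouad regular sets and proved endpoint estimates, while Beltran--Roos--Seeger found the closure for every $E$. We give a simpler proof of all five theorems of \cite{Z}. They are restated below as Theorems \ref{thm-interval}--\ref{thm-nec}.

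Let $N(E,\de)$ be the least number of intervals of length $\de$ that cover $E$, and set
\[
n_\de(u)=\sup_{|I|=u\de}N(E\cap I,\de),\qquad 0<\de<1,\quad u\geq1,
\]
where $I$ denotes a closed interval. Thus $n_\de(u)=N(E,\de)$ for $u\geq1/\de$. The upper Minkowski dimension $\dim_{\rm M}E$ is the infimum of the $c>0$ with $N(E,\de)\lesssim\de^{-c}$. The Assouad dimension $\dim_{\rm A}E$ is the infimum of the $c>0$ with $n_\de(u)\lesssim u^c$. Requiring the last bound only for $u\geq\de^{\theta-1}$ defines the upper Assouad spectrum $\overline{\dim}_{{\rm A},\theta}E$, which increases to the quasi-Assouad dimension $\dim_{\rm qA}E$ as $\theta\nearrow1$.

For $0\le\be\le1$, let $\De(\be)$ be the triangle of points $(1/p,1/q)$ with
\[
p\leq q\leq dp,\qquad \frac dp-\frac{1-\be}{q}\leq d-1 .
\]
Its vertices are $O=(0,0)$ and
\[
Q_1(\be)=\big(\tfrac{d-1}{d-1+\be},\tfrac{d-1}{d-1+\be}\big),\qquad
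Q_2(\be)=\big(\tfrac{d(d-1)}{d^2-1+\be},\tfrac{d-1}{d^2-1+\be}\big).
\]
We write $p_d=d/(d-1)$, and use interval notation for line segments.

\begin{thm}[{\cite[Theorem 1.1]{Z}}]\label{thm-interval}
If $d\geq2$ and $E=[1,2]$, then $\T=\De(1)\setminus[Q_1(1),Q_2(1)]$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{Z}, \cite[Theorem 1.1]{BRS}}]\label{thm-higher}
Let $d\geq3$ and $\be=\dim_{\rm M}E$.

(i) If $\be<1$ and $\sup_{0<\de<1}\de^\be N(E,\de)<\infty$, then $\T=\De(\be)$.

(ii) If $\sup_{0<\de<1}\de^\be N(E,\de)=\infty$, then $\T=\De(\be)\setminus[Q_1(\be),Q_2(\be)]$.

(iii) For $p_d\leq q\leq dp_d$, the point $(1/p_d,1/q)$ belongs to $\T$ if and only if $\sup_{0<\de<1}(\log\frac1\de)^{q/d}\,\de N(E,\de)<\infty$.
\end{thm}

For $d=2$ and $0\leq\be\leq\ga\leq1$, let $\Q(\be,\ga)$ be the part of $\De(\be)$ where
\begin{equation}\label{defQ}
\frac2q-\frac1p\geq\frac\be\ga\Big(\frac{1+\ga}q-\frac12\Big),
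\end{equation}
with $\be/\ga=0$ if $\be=0$. This half-plane contains $O$ and $Q_1(\be)$. If $2\ga\leq\be+1$ it also contains $Q_2(\be)$, so $\Q(\be,\ga)=\De(\be)$. Otherwise its boundary passes through $Q_2(2\ga-1)$ and through the point
\[
Q_3=\big(\tfrac{2-\be(1-\vartheta)}{2(1+\ga\vartheta)},\tfrac1{2(1+\ga\vartheta)}\big),\qquad\vartheta=\tfrac{1-\be}{2(\ga-\be)},
\]
of $[Q_1(\be),Q_2(\be)]$. Then $\Q(\be,\ga)$ is the quadrilateral of \cite{Z}, with vertices $O$, $Q_1(\be)$, $Q_3$, $Q_2(2\ga-1)$. Radial restricted weak type $(p,q)$ means boundedness from $L^{p,1}_{rad}$ to $L^{q,\infty}$.

\begin{thm}[{\cite[Theorems 1.4 and 1.8]{Z}}]\label{thm-plane}
Let $d=2$.

(i) If $\be=\dim_{\rm M}E$, $\ga=\dim_{\rm qA}E$ and $\ga_*=\dim_{\rm A}E$, then
\[
\operatorname{int}\Q(\be,\ga)\cup\big[O,Q_1(\be)\big)\cup\big(O,Q_2(\max\{\be,2\ga_*-1\})\big)\subset\T .
\]

(ii) Let $0\leq\be<1$ and $\be\leq\ga\leq1$ be such that $N(E,\de)\lesssim\de^{-\be}$ and $n_\de(u)\lesssim u^\ga$. If $2\ga<\be+1$, then $\De(\be)\subset\T$. If $2\ga\geq\be+1$, then $\Q(\be,\ga)\setminus\{Q_2(2\ga-1)\}\subset\T$, and $M_E$ has radial restricted weak type at $Q_2(2\ga-1)$.
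\end{thm}

With $\be,\ga$ as in (i), $E$ is \emph{quasi-Assouad regular} if $\ga=0$ or if $\overline{\dim}_{{\rm A},\theta}E=\ga$ for all $1-\be/\ga<\theta<1$.

\begin{thm}[{\cite[Theorem 1.5]{Z}}]\label{thm-nec}
Let $d=2$ and let $\be,\ga,\ga_*$ be as in Theorem \ref{thm-plane}(i). Radial restricted weak type $(p,2p)$ implies $p\geq\max\{\frac{\be+3}2,\ga_*+1\}$. If $E$ is quasi-Assouad regular, then $\T\subset\Q(\be,\ga)$.
\end{thm}

The proofs go through a criterion that involves no notion of dimension. Put $E_\de=\{\tau\in\R:\dist(\tau,E)<\de\}$, so that $|E_\de|\sim\de N(E,\de)$ for $\de<1$. Put also $d\mu_d=s^{d-1}ds$ and $\omega(\de)=\|s^{-1}\|_{L^{p'}([\de,5],\mu_d)}$. Consider the conditions
\begin{gather}
\sup_{0<\de<1/4}|E_\de|^{1/q}\,\omega(\de)<\infty,\tag{H}\label{H}\\
\sup_{0<\de<1/4}\ \sup_{a\in\R}\ \de^{q/2-q/p}\int_{E_\de}|\tau-a|^{1-q/2}\,d\tau<\infty.\tag{A}\label{A}
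\end{gather}

\begin{thm}\label{thm-criterion}
Let $1\leq p,q<\infty$. If $(1/p,1/q)\in\T$, then
\begin{itemize}
\item[(a)] $p\leq q\leq dp$ and \eqref{H} holds;
\item[(b)] \eqref{A} holds, in case $d=2$ and $p<2<q$.
\end{itemize}
Conversely, unless $d=p=2$, these conditions imply $(1/p,1/q)\in\T$.
\end{thm}

For $d\geq3$ this reformulates Theorem \ref{thm-higher}, and for $p=q$ it is contained in \cite{SWW97}. For $d=2$ and $p<q$ it appears to be new. We claim no converse for $d=p=2$, and the theorems above do not need one.

\subsection*{Overview of the argument}
The proofs in \cite{Z,BRS} follow the scheme of \cite{SWW97}, in which $M_E$ is dominated by three operators if $d\geq3$ and by six if $d=2$. The main terms are then decomposed dyadically. In \cite{Z}, the cases $E=[1,2]$, $\be<1$ and $\be=1$ of Theorems \ref{thm-interval} and \ref{thm-higher} have separate proofs. The planar endpoint bounds there require a decomposition in four parameters, an estimate quoted from \cite{SWW97}, and repeated use of Bourgain's summation trick.

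We avoid these steps. For $d\geq3$, the only part of $M_E$ that depends on $E$ is a Hardy operator evaluated at $\dist(|x|,E)$. Condition \eqref{H} is the Muckenhoupt--Bradley condition \cite{Mu,Br} for that operator, so all cases are settled at once. For $d=2$ and $p<2$, we bound $M_Ef$ by one product: an explicit weight times a supremum of translates of a Riesz potential (Lemma \ref{lem-point}). That supremum satisfies a version of the trace inequality of Adams \cite{Ad} (Lemma \ref{lem-trace}). Away from the origin, \eqref{H} puts both factors locally in Lorentz spaces of exponent $2q$, and H\"older's inequality finishes the proof. Near the origin, \eqref{A} is the hypothesis of the trace inequality.

Several ingredients are borrowed. The radial formula \eqref{formula} is from \cite{Le}. The separation of small and large $|x|$, and the substitution $g=s^{1/p}f$, are from \cite{SWW97}. Pointwise bounds by one-dimensional operators of Hardy type, for the full set of radii, appear in \cite{DMO,NRS}. The proofs of Lemmas \ref{lem-hardy} and \ref{lem-trace} adapt standard proofs of the inequalities of Hardy and of Hardy--Littlewood--Sobolev. The product argument imitates the usual derivation of Hardy's inequality from the Lorentz--Sobolev embedding. The examples in Section \ref{sect-nec} are those of \cite{SWW97,Z,BRS}.

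\subsubsection*{Outline}
Section \ref{sect-higher} proves the sufficiency in Theorem \ref{thm-criterion} for $d\geq3$ and deduces Theorems \ref{thm-interval} and \ref{thm-higher} from the criterion. Section \ref{sect-plane} proves the sufficiency for $d=2$, and Theorem \ref{thm-plane}. Section \ref{sect-nec} proves the necessity, and Theorem \ref{thm-nec}.

\subsubsection*{Notation}
A radial function is identified with its profile on $(0,\infty)$, and $\|f\|_p$ is its $L^p(\mu_d)$ norm. We write $r=|x|$ and $\rho(r)=\dist(r,E)$. Implicit constants may depend on $d$, $E$ and the exponents.

We use only the following textbook facts about Lorentz spaces \cite[Chapter V]{SW}, \cite{ON}.
\begin{itemize}
\item (Marcinkiewicz) A sublinear operator of weak types $(p_0,q_0)$ and $(p_1,q_1)$, with $p_0\neq p_1$ and $q_0\neq q_1$, maps $L^p$ to $L^{q,p}$ when $(1/p,1/q)$ is in the open segment between $(1/p_0,1/q_0)$ and $(1/p_1,1/q_1)$.
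\item The spaces $L^{q,s}$ increase with $s$, and $\|h_1h_2\|_{L^q}\lesssim\|h_1\|_{L^{2q,\infty}}\|h_2\|_{L^{2q,q}}$.
\item For $q>1$, restricted weak type $(p,q)$ need only be tested on characteristic functions.
\end{itemize}

\section{Bounds in higher dimensions}\label{sect-higher}

Since $|A_tf|\leq A_t|f|$, we always take $f\geq0$. For all $d\geq2$, integration in $v=\langle x,y\rangle/r$ gives
\begin{equation}\label{formula}
A_tf(r)=c_d\int_{-1}^1f(s)(1-v^2)^{\frac{d-3}2}\,dv,\qquad s=(r^2+t^2-2rtv)^{1/2}.
\end{equation}
Here $s$ runs over $[|r-t|,r+t]$, and
\begin{equation}\label{change}
|dv|=\frac{s\,ds}{rt},\qquad 2rt(1\pm v)=|s^2-(r\pm t)^2|.
\end{equation}
In particular, $s\geq\rho(r)$ and $|s-r|\leq2$ when $t\in E$. The maximal functions below are lower semicontinuous by Fatou's lemma, hence measurable.

The case $p=1$ is immediate in every dimension. Indeed, \eqref{H} then says $N(E,\de)\lesssim\de^{q-1}$, so $q=1$ and $E$ is finite, and $M_Ef\leq\sum_{t\in E}A_tf$. In the sufficiency proofs we may therefore assume $p>1$.

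\subsection{The part that does not depend on $E$}
Define
\[
Uf(r)=\sup_{1\leq t\leq2}\int_{-1}^1f(s)\,dv=\sup_{1\leq t\leq2}\frac1{rt}\int_{|r-t|}^{r+t}f(s)s\,ds .
\]
Let $\Omega=(0,\frac12]\cup[3,\infty)$ if $d\geq3$, and $\Omega=(0,\infty)$ if $d=2$.

\begin{lem}\label{lem-U}
If $1<p<\infty$ and $p\leq q\leq dp$, then $\|Uf\|_{L^q(\Omega,\mu_d)}\lesssim\|f\|_p$.
\end{lem}

\begin{proof}
If $d\geq3$ and $r\in\Omega$, then $s\sim1+r$ in the integral. So for every $d\geq2$,
\[
Uf(r)\lesssim\frac1{r(1+r)^{d-2}}\int_{|s-r|\leq2}f\,d\mu_d,\qquad r\in\Omega .
\]
This gives strong type $(1,1)$ by Fubini's theorem, and weak type $(1,d)$ because $1/r\in L^{d,\infty}(\mu_d)$. Interpolation with the $L^\infty$ bound gives the cases $q=p$ and $q=dp$, and the others follow by H\"older's inequality.
\end{proof}

\subsection{The Hardy operator}
Put $Hf(\de)=\int_\de^5f(s)s^{d-2}\,ds$ for $0\leq\de\leq5$.

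\begin{lem}\label{lem-hardy}
If $1<p\leq q<\infty$ and \eqref{H} holds, then $\int_{1/2}^3Hf(\rho(r))^q\,dr\lesssim\|f\|_p^q$.
\end{lem}

\begin{proof}
Clearly \eqref{H} extends to $0<\de<5$. Let $\|f\|_p<\infty$. The function $Hf$ is continuous and nonincreasing, from $Hf(0)\in[0,\infty]$ to $Hf(5)=0$. For each integer $k$ with $2^k<Hf(0)$, choose $\de_k\in(0,5)$ with $Hf(\de_k)=2^k$. The intervals $J_k=(\de_k,\de_{k-1})$ are disjoint, and by H\"older's inequality
\[
2^{k-1}=\int_{J_k}f(s)s^{-1}\,d\mu_d(s)\leq\omega(\de_k)\|f\chi_{J_k}\|_p .
\]
If $Hf(\rho(r))>2^k$, then $r\in E_{\de_k}$. Hence, by \eqref{H} and $p\leq q$,
\[
\int_{1/2}^3Hf(\rho(r))^q\,dr\lesssim\sum_k2^{kq}|E_{\de_k}|\lesssim\sum_k\|f\chi_{J_k}\|_p^q\leq\|f\|_p^q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the sufficiency in Theorem \ref{thm-criterion} for $d\geq3$]
Since $1-v^2\leq1$, we have $M_Ef\lesssim Uf$, and Lemma \ref{lem-U} handles $r\in\Omega$. For $\frac12<r<3$, \eqref{change} gives $1-v^2\leq2(1-v)\leq2s^2$. Thus $M_Ef(r)\lesssim Hf(\rho(r))$, and Lemma \ref{lem-hardy} applies.
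\end{proof}

\subsection{The shape of the type set}
Define $b=b(p,q)$ by
\[
\frac dp-\frac{1-b}q=d-1 .
\]
A point with $p\leq q\leq dp<\infty$ lies in $\De(\be)$ exactly when $b\geq\be$, and on $[Q_1(\be),Q_2(\be)]$ exactly when $b=\be$. The cases $b<1$, $b=1$, $b>1$ correspond to $p<p_d$, $p=p_d$, $p>p_d$. In these cases $\omega(\de)$ is comparable, for $\de<\frac14$, to $\de^{d-1-d/p}$, $(\log\frac1\de)^{1/d}$ and $1$, respectively. Therefore
\begin{equation}\label{Hexplicit}
\eqref{H}\iff
\begin{cases}
N(E,\de)\lesssim\de^{-b}&\text{if }b<1,\\
(\log\frac1\de)^{q/d}\,\de N(E,\de)\lesssim1&\text{if }b=1,
\end{cases}
\end{equation}
and \eqref{H} always holds if $b>1$.

\begin{proof}[Proof of Theorems \ref{thm-interval} and \ref{thm-higher}, given Theorem \ref{thm-criterion}]
The point $O$ belongs to $\T$, and by Section \ref{sub-cone} no other point with an infinite exponent does. By \eqref{Hexplicit}, condition \eqref{H} holds if $b>\dim_{\rm M}E$ and fails if $b<\dim_{\rm M}E$. When $b=\dim_{\rm M}E<1$, it is the condition that separates (i) from (ii). Note that (ii) can only occur for $\be<1$. Part (iii) is the case $b=1$ of \eqref{Hexplicit}. Finally, for $E=[1,2]$ and any $d\geq2$, \eqref{H} holds exactly when $p>p_d$.
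\end{proof}

\section{Bounds for circular maximal averages}\label{sect-plane}

Throughout this section $d=2$.

\subsection{The case when $p>2$}
Choose $2<m<p$. Since $(1-v^2)^{-1/2}\in L^{m'}(-1,1)$, H\"older's inequality in \eqref{formula} gives $M_Ef\lesssim(U[f^m])^{1/m}$. Lemma \ref{lem-U} with exponents $(p/m,q/m)$ then shows that $M_E$ is bounded for $p\leq q\leq2p$.

We record a related bound. For $V\subset[-1,1]$ we have $\int_V(1-v^2)^{-1/2}dv\lesssim|V|^{1/2}$. Hence, for every radial set $\A\subset\R^2$,
\begin{equation}\label{restricted}
M_E\chi_\A(r)\lesssim(U\chi_\A(r))^{1/2}\lesssim(|\A|/r)^{1/2}.
\end{equation}

\subsection{The case when $1<p<2$}
Put $\ka=\frac1p-\frac12>0$. For $g\geq0$ on $\R$, define
\[
Sg(r)=\sup_{t\in E\cup(-E)}\int_\R\frac{g(s)}{|s-r-t|^{1/2}}\,ds .
\]

\begin{lem}\label{lem-point}
Let $g(s)=|s|^{1/p}f(|s|)$, so that $\|g\|_{L^p(\R)}\sim\|f\|_p$. If $\rho(r)>0$, then
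\[
M_Ef(r)\lesssim r^{-1/2}\rho(r)^{-\ka}\,Sg(r).
\]
\end{lem}

\begin{proof}
We have $(1-v^2)^{-1/2}\leq\sum_\pm(1\pm v)^{-1/2}$, and $2rt(1\pm v)\geq s\,\big|s-|r\pm t|\big|$ by \eqref{change}. Thus
\[
A_tf(r)\lesssim r^{-1/2}\sum_\pm\int_{|r-t|}^{r+t}\frac{s^{1/2}f(s)}{\big|s-|r\pm t|\big|^{1/2}}\,ds .
\]
For $t\in E$, the numerator is $s^{-\ka}g(s)\leq\rho(r)^{-\ka}g(s)$. Extend the integral to $\R$ and use that $g$ is even.
\end{proof}

\begin{lem}\label{lem-trace}
Let $p<m<\infty$, and let $\nu$ be a Borel measure on $\R$ such that
\[
\nu(a\pm E_\de)\leq B\de^{m\ka}\qquad\text{for all }a\in\R,\ \de>0 .
\]
Then $\|Sg\|_{L^{m,p}(\nu)}\leq C_{p,m}B^{1/m}\|g\|_{L^p(\R)}$. In particular, $S$ maps $L^p(\R)$ to $L^m(\nu)$ with norm $\lesssim B^{1/m}$.
\end{lem}

\begin{proof}
Normalize $B=\|g\|_{L^p(\R)}=1$. Let $F_\de=E_\de\cup(-E_\de)$ and $G_\de(r)=\big(\int_{r+F_\de}g^p\big)^{1/p}$. Then $G_\de\leq1$, and by Fubini's theorem
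\[
\int G_\de^p\,d\nu=\int g(s)^p\,\nu(s-F_\de)\,ds\leq2\de^{m\ka}.
\]
Write $|y|^{-1/2}=\frac12\int_{|y|}^\infty\de^{-3/2}d\de$, and apply H\"older's inequality on the interval $|s-r-t|<\de$, which lies in $r+F_\de$. This gives
\[
Sg(r)\leq\int_0^\infty\de^{-\ka}G_\de(r)\,\frac{d\de}\de .
\]
Given $\la>0$, define $h$ by $h^{-\ka}=\ka\la$. The integral over $\de>h$ is at most $\la$. Since $m>p$, Minkowski's inequality shows that the integral over $\de<h$ has $L^p(\nu)$ norm $\lesssim h^{m\ka/p-\ka}\sim\la^{1-m/p}$. By Chebyshev's inequality, $\nu\{Sg>2\la\}\lesssim\la^{-m}$. So $S$ has weak type $(p,m)$.

The hypothesis on $\nu$ involves $(p,m)$ only through the number $m(\frac1p-\frac12)$. Fixing this number defines a line through $(1/p,1/m)$ that is neither horizontal nor vertical. The weak type bound holds at all nearby points of the line, and the Marcinkiewicz theorem completes the proof.
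\end{proof}

\begin{prop}\label{prop-away}
Let $p\leq q<\infty$ and assume \eqref{H}. Put $r_0=0$ if $q\leq2$, and $r_0=\frac12$ if $q>2$. Then $\int_{r_0}^\infty(M_Ef)^q\,d\mu_2\lesssim\|f\|_p^q$.
\end{prop}

\begin{proof}
Here \eqref{H} says that
\begin{equation}\label{Hplane}
\min\{1,|E_\de|\}\lesssim\de^{2q\ka}\qquad\text{for all }\de>0 .
\end{equation}
In particular, $\rho>0$ almost everywhere. Let $J\subset[r_0,\infty)$ be an interval of length one, and put $w(r)=r^{1/q-1/2}\rho(r)^{-\ka}$. For $r\geq3$ we have $w\sim r^{1/q-1/p}\leq1$, and for $r_0<r<3$ we have $w\lesssim\rho^{-\ka}$. As $\{\rho^{-\ka}>\la\}=E_{\la^{-1/\ka}}$, \eqref{Hplane} gives $\|w\|_{L^{2q,\infty}(J)}\lesssim1$.

Also by \eqref{Hplane}, Lebesgue measure on $J$ satisfies the hypothesis of Lemma \ref{lem-trace} with $m=2q$. Using Lemma \ref{lem-point} and $p\leq q$, we obtain, uniformly in $J$,
\[
\|M_Ef\|_{L^q(J,\mu_2)}\lesssim\|w\,Sg\|_{L^q(J)}\lesssim\|w\|_{L^{2q,\infty}(J)}\|Sg\|_{L^{2q,q}(J)}\lesssim\|f\|_p .
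\]
On $J$, the function $M_Ef$ depends only on the restriction of $f$ to the $2$-neighbourhood of $J$, so we may replace $f$ by that restriction. Now sum the $q$th powers over a partition of $[r_0,\infty)$ into unit intervals, using $p\leq q$ again.
\end{proof}

\begin{proof}[Proof of the sufficiency in Theorem \ref{thm-criterion} for $d=2$]
Only the region $0<r<\frac12$ in the case $p<2<q$ remains. There $\rho\sim1$, so Lemma \ref{lem-point} gives
\[
\int_0^{1/2}(M_Ef)^q\,d\mu_2\lesssim\int(Sg)^q\,d\nu,\qquad d\nu=\chi_{(0,1/2)}(r)\,r^{1-q/2}dr .
\]
Condition \eqref{A} gives $\nu(a\pm E_\de)\lesssim\de^{q\ka}$ for $\de<\frac14$. The same bound holds for $\de\geq\frac14$, because $q\leq2p<4$ makes $\nu$ finite. Apply Lemma \ref{lem-trace} with $m=q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-plane}}
Write
\begin{equation}\label{alphaeta}
\al=\frac q2-1,\qquad\eta=2-\frac qp .
\end{equation}
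Then $\eta\geq0$ on $\De(\be)$, and \eqref{defQ} reads $\eta\geq\frac\be\ga(\ga-\al)$.

We first estimate the integral in \eqref{A}. Let $p<2<q\leq2p$, so that $0<\al<1$. Condition \eqref{A} says that
\[
\Phi(\de):=\sup_a\ \de^{\al-1}\int_{E_\de}|\tau-a|^{-\al}\,d\tau\lesssim\de^{-\eta}.
\]
An interval $I$ of length $u\de$ satisfies
\begin{equation}\label{cover}
|E_\de\cap I|\leq u\de\quad(u\leq1),\qquad|E_\de\cap I|\lesssim\de\,n_\de(u)\quad(u\geq1).
\end{equation}
Integrating over the level sets of $|\tau-a|^{-\al}$, we get
\begin{equation}\label{Phi}
\Phi(\de)\lesssim1+\int_1^\infty n_\de(u)u^{-\al}\,\frac{du}u .
\end{equation}
Suppose that $n_\de(u)\leq K\min\{u^\ga,\de^{-\be}\}$ for all $u\geq1$. Splitting the integral at $u=\de^{-\be/\ga}$ gives
\begin{equation}\label{threecases}
\Phi(\de)\lesssim K\cdot
\begin{cases}
1&\text{if }\al>\ga,\\
\log\frac1\de&\text{if }\al=\ga,\\
\de^{-\frac\be\ga(\ga-\al)}&\text{if }\al<\ga.
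\end{cases}
\end{equation}

\emph{Strong type bounds for $p\neq2$.} All points listed in the theorem satisfy $p\leq q\leq2p$ and, by \eqref{Hexplicit}, condition \eqref{H}. So we need only check \eqref{A} when $p<2<q$.

In (ii) we may take $K\sim1$. By \eqref{threecases}, condition \eqref{A} holds in $\Q(\be,\ga)$ except possibly where $\al=\ga$ and $\eta=0$. This is the point $(p,q)=(1+\ga,2+2\ga)$. It lies in $\De(\be)$ only if $2\ga\geq\be+1$, and then it is $Q_2(2\ga-1)$.

In (i) we may take $K=C_\ep\de^{-\ep}$ for any small $\ep>0$. To see this, use $n_\de(u)\lesssim u$ for $u\leq\de^{-\ep}$, use $n_\de(u)\lesssim u^{\ga+\ep}$ for $\de^{-\ep}\leq u\leq\de^{-1}$, and use $n_\de(u)\lesssim\de^{-\be-\ep}$ for all $u$. At interior points of $\Q(\be,\ga)$, the inequalities $\eta\geq0$ and $\eta\geq\frac\be\ga(\ga-\al)$ are strict, so \eqref{threecases} gives \eqref{A}. On the segment $(O,Q_2(\max\{\be,2\ga_*-1\}))$ we have $\al=p-1>\ga_*$, so $\Phi\lesssim1$ by \eqref{Phi}. The diagonal has no points with $p<2<q$.

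\emph{Strong type bounds for $p=2$.} Jensen's inequality gives $M_Ef\leq(M_E[f^m])^{1/m}$ for $m\geq1$. Hence $\T$ is star-shaped about $O$. Every listed point with $p=2$ can be moved slightly away from $O$ to a listed point with $p<2$. In (i) this is clear. In (ii) it holds because the sides of $\Q(\be,\ga)$ that do not contain $O$ lie in $\{p<2\}$, apart from the excluded vertex when $\ga=1$.

\emph{The restricted weak type bound.} Let $2\ga\geq\be+1$ and $(p,q)=(1+\ga,2+2\ga)$. For a radial set $\A$ and $\la>0$ we must prove
\begin{equation}\label{rwt}
\mu_2\{M_E\chi_\A>\la\}\lesssim\la^{-2-2\ga}|\A|^2 .
\end{equation}
By \eqref{restricted}, this level set lies in $\{r<C|\A|\la^{-2}\}$, which settles the case $\ga=1$. If $\ga<1$, Proposition \ref{prop-away} handles $r\geq\frac12$. Let $\nu$ be Lebesgue measure on $(0,R)$, where $R=\min\{\frac12,C|\A|\la^{-2}\}$. Then $\nu(a\pm E_\de)\lesssim R^\ga\de^{1-\ga}$, by \eqref{cover} if $\de<R$ and trivially otherwise. Apply Lemmas \ref{lem-point} and \ref{lem-trace} with $m=2$ and with $p$ replaced by $2/(2-\ga)\in(1,2)$, for which $m\ka=1-\ga$. We get
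\[
\int_0^R(M_E\chi_\A)^2\,d\mu_2\lesssim R^\ga|\A|^{2-\ga}\lesssim\la^{-2\ga}|\A|^2,
\]
and \eqref{rwt} follows from Chebyshev's inequality.\qed

\section{Necessary conditions}\label{sect-nec}

In this section $0<\de<\frac14$. The first three subsections prove the necessity in Theorem \ref{thm-criterion}.

\subsection{The conditions $p\leq q\leq dp$}\label{sub-cone}
Here we allow infinite exponents. If $f=\chi_{[0,R]}$ and $R\geq4$, then $M_Ef=1$ for $r<R/2$. Boundedness gives $R^{d/q}\lesssim R^{d/p}$, so $p\leq q$. If $t\in E$ and $f=\chi_{[t-\de,t+\de]}$, then $M_Ef=1$ for $r<\de$. This gives $\de^{d/q}\lesssim\de^{1/p}$, so $q\leq dp$.

\subsection{The condition \eqref{H}}\label{sub-H}
For $r\in E_\de$, choose $t\in E$ with $|r-t|<\de$. When $2\de\leq s\leq1$, \eqref{change} gives $1-v\sim s^2$ and $1+v\sim1$. Hence
\[
M_Ef(r)\gtrsim\int_{2\de}^1f(s)s^{-1}\,d\mu_d(s),\qquad r\in E_\de .
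\]
The supremum of the right side over $\|f\|_p=1$ is comparable to $\omega(\de)$. So boundedness implies \eqref{H}.

The choice $f=\chi_{[2\de,4\de]}$ shows that even radial restricted weak type $(p,q)$ implies $\de^{d-1}|E_\de|^{1/q}\lesssim\de^{d/p}$, and hence $b(p,q)\geq\dim_{\rm M}E$.

\subsection{The condition \eqref{A}}
Let $d=2$ and $\frac12\leq a\leq4$. Let $f$ be the characteristic function of $\{|s-a|\leq17\de\}$, so that its $L^{p,1}$ norm is $\lesssim\de^{1/p}$. We claim that
\begin{equation}\label{annulus}
M_Ef(r)\gtrsim(\de/r)^{1/2}\qquad\text{if }r=|\tau-a|\geq\de,\ \tau\in E_\de .
\end{equation}
Choose $t\in E$ with $|t-\tau|<\de$, and choose the sign so that $a=\tau\pm r$. Then $e=t\pm r$ satisfies $|e-a|<\de$ and $e\geq\frac14$. If $1\pm v\leq\de/r$, then $|s^2-e^2|\leq4\de$ by \eqref{change}. So $|s-e|\leq16\de$ and $f(s)=1$. Integrating $(1-v^2)^{-1/2}$ over these $v$ proves the claim.

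Suppose that $M_E$ is bounded and $p<2<q$. By \eqref{annulus},
\[
\de^{q/2}\int_{E_\de\cap\{|\tau-a|\geq\de\}}|\tau-a|^{1-q/2}\,d\tau\lesssim\|M_Ef\|_q^q\lesssim\de^{q/p}.
\]
Since $q\leq2p<4$, the range $|\tau-a|<\de$ adds only $O(\de^2)=O(\de^{q/p})$ to the left side. For $a\notin[\frac12,4]$, the integral in \eqref{A} is smaller than at the nearer endpoint of that interval. This proves \eqref{A}.

\subsection{Proof of Theorem \ref{thm-nec}}
Assume radial restricted weak type $(p,q)$ with $q<\infty$, and define $\al,\eta$ by \eqref{alphaeta}. Let $I=[t_0,t_0+u\de]\subset[1,2]$ with $u\geq1$, and take $a=t_0+3u\de$ in \eqref{annulus}. For $\tau\in(E\cap I)_\de$ we have $u\de\leq a-\tau\leq4u\de$. Thus $M_Ef\gtrsim u^{-1/2}$ on a set of $\mu_2$-measure $\gtrsim u\de^2N(E\cap I,\de)$. It follows that
\begin{equation}\label{local}
n_\de(u)\lesssim u^\al\de^{-\eta},\qquad1\leq u\leq1/\de .
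\end{equation}

If $q=2p$, then $\eta=0$, and \eqref{local} gives $\ga_*\leq\al=p-1$. Section \ref{sub-H} gives $\be\leq b(p,2p)=2p-3$. This proves the first assertion.

For the second, Sections \ref{sub-cone} and \ref{sub-H} show that $\T\subset\De(\be)$. This suffices if $\be=0$, so let $\be>0$ and take a point of $\T\setminus\{O\}$. Since $\eta\geq0$, we have $\de^{-\eta}\leq u^{\eta/(1-\theta)}$ for $u\geq\de^{\theta-1}$. By \eqref{local} and the regularity of $E$,
\[
\ga=\overline{\dim}_{{\rm A},\theta}E\leq\al+\frac\eta{1-\theta},\qquad1-\frac\be\ga<\theta<1 .
\]
Letting $\theta\searrow1-\be/\ga$ gives $\eta\geq\frac\be\ga(\ga-\al)$, which is \eqref{defQ}.\qed

\end{document}
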